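\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\C{\mathcal C}
\def\D{\mathcal D}
\def\W{\mathcal W}
\def\O{\mathcal O}
\def\HH{\mathcal H}
\def\triv{\mathcal T}
\def\FF{\mathfrak F}
\def\GG{\mathfrak G}
\def\CCyclic{\mathfrak C}
\def\FFdec{\FF_{dec\HH}}
\def\unit{\mathbf 1}
\def\Set{\mathcal Set}
\def\ops{\text{-}\mathcal Ops}
\def\coops{\mathcal Ops^{\HH}}
\def\forget{\mathit{forget}}
\def\Hom{\operatorname{Hom}}
\def\uHom{\underline{\operatorname{Hom}}}
\def\Comod{\operatorname{Comod}}
\def\id{\mathrm{id}}
\def\ot{\otimes}
\def\odo{\otimes\cdots\otimes}
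\def\bv{\mathbf v}
\def\bx{\mathbf x}
\def\bM{\mathbf M}
\def\eps{\varepsilon}

\begin{document}

\title{Feynman Categories Decorated by Comodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaufmann and Lucas decorate a Feynman category $\FF$ by the elements of an op $\O$. For set valued $\O$ the decoration is recovered by a pushforward, and Berger and Kaufmann built a covering theory on this fact. We extend the construction to every locally presentable closed symmetric monoidal target by using comodules in place of elements. Each op $\HH$ in coalgebras gives an enriched Feynman category $\FFdec$ with $\forget_*\forget^*Y\cong Y\ot\HH$. For Cartesian targets this applies to all ops. Over a field we show that the coalgebra structure is necessary, classify the linear coverings of $\FF$, and obtain a comprehensive factorization. We also prove that $\HH$--comodule ops are the ops of a linear Feynman category if and only if every coalgebra $\HH(v)$ is semiperfect. The Poisson operad is a decoration that does not come from sets, while no construction satisfies the recovery formula for the cyclic Lie operad.
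\end{abstract}

\maketitle

\section*{Introduction}

Feynman categories \cite{KW} encode operad--like structures as monoidal functors, called ops. In \cite{KL}, Kaufmann and Lucas attach to a Feynman category $\FF$ and an op $\O$ a Feynman category $\FF_{dec\O}$ whose vertices are labelled by elements of $\O$. They prove that it exists, that it is functorial, and that the trivial op $\triv$ returns the decoration:
\begin{equation}\label{recovereq}
\forget_*\forget^*(\triv)\cong\O .
\end{equation}
Berger and Kaufmann \cite{BK1} completed the picture for set valued ops. These classify the coverings of $\FF$, and each morphism into $\FF$ is a connected morphism followed by a covering. See \cite{BK2,K} for further developments.

Elements do not suffice for other targets. With elements as labels, the left side of \eqref{recovereq} is a coproduct of copies of the unit, one for each element. For an op in spaces it is discrete. For an op in vector spaces it is the free vector space on the underlying set. A version of \eqref{recovereq} for non--Cartesian targets is asserted in \cite[Theorem 2.7, Proposition 4.3]{KL}, and an enriched version is announced, with its proof deferred, in \cite[Claim 2.10]{KL}. It turns out that no such version can hold for all linear ops (Proposition \ref{lieprop}). In this paper we find the hypothesis under which it does hold, and develop the covering theory that goes with it.

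A set is a coalgebra through its diagonal, and its elements are the comodule structures on a point. We therefore decorate by a \emph{Hopf op} $\HH$, that is, an op in coalgebras, and we label vertices by comodules. The object underlying a label is its \emph{weight}. It enters the functors $\forget^*$ and $\forget_*$ as a multiplicity (\S\ref{weightsec}), and an ordinary morphism of Feynman categories is the case in which all weights are the unit.

We prove four main results. In each of them $\FF$ is an arbitrary ordinary Feynman category.
\begin{enumerate}
\item Theorems \ref{existthm}, \ref{functhm} and \ref{recoverthm} extend the three theorems of \cite{KL} to any locally presentable closed symmetric monoidal category $\C$. For each Hopf op $\HH$ in $\C$ there is a $\C$--enriched Feynman category $\FFdec$, functorial in $\FF$ and $\HH$, such that
\[
\forget_*\forget^*(Y)\cong Y\ot\HH\qquad\text{for every op } Y.
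\]
If $\C$ is Cartesian, every op is Hopf. If $\C=\Set$, the construction is that of \cite{KL}.

\item Theorem \ref{universalthm} and Corollary \ref{sharpcor} give the converse. Over a field, an op $\O$ satisfies \eqref{recovereq} for some Feynman category over $\FF$ with finite dimensional weights if and only if $\O$ has a Hopf structure. Weights of dimension one suffice if and only if $\O$ is the linearization of a set valued op.

\item Theorem \ref{coverthm} is the linear form of the theorem of Berger and Kaufmann. Linear coverings of $\FF$, which are defined by intrinsic conditions, are classified by Hopf ops. Every Feynman category over $\FF$ with finite dimensional weights has an essentially unique connected morphism to a covering.

\item Theorem \ref{semithm} decides when the decorated structures, namely the $\HH$--comodule ops, are exactly the ops of a linear Feynman category. This happens if and only if each coalgebra $\HH(v)$ is semiperfect. The necessity holds for arbitrary equivalences of categories.
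\end{enumerate}
We do not treat enriched bases $\FF$. The converse in (2) refers to the notion of a Feynman category over $\FF$ in Definition \ref{weightdef}. The obstruction for the Lie operad is independent of that notion.

Several ingredients come from earlier work. Operadic Grothendieck constructions for algebras in categories and spaces were developed by Heuts \cite{He}. The enriched correspondence of Beardsley and Wong \cite{BW} requires a terminal unit, which excludes vector spaces. As Lowen does for linear categories \cite{Lo}, we replace the projection to the base by a grading. The indexed enrichments of \cite{KW,K} are graded in the same way, but they decorate morphisms and leave the vertices unchanged. Recovering a coalgebra from its comodules is the principle of Tannaka duality \cite{JS,Sch}. We use its recognition theorem at each vertex in (3), and for the Feynman category of associative monoids (3) amounts to the known reconstruction of bialgebras. The coalgebra structure in (2) is found by the argument of Manin and Tambara for universal coacting bialgebras \cite{Ma,Ta}; see \cite{GMP} for the bialgebra coacting on an algebra over an operad. For the trivial Feynman category, (4) comes down to Lin's characterization of semiperfect coalgebras \cite{Lin}.

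Section 1 fixes the setting. Section 2 constructs $\FFdec$ and describes its ops, and Section 3 proves functoriality. Section 4 contains the recovery theorem and its converse. Section 5 proves the last two results. Section 6 gives examples, among them a degeneration of non--Sigma operads.

\section*{Convention}
Throughout, $\C$ is a locally presentable closed symmetric monoidal category with unit $\unit$ and internal hom $[-,-]$. We put $M^\vee=[M,\unit]$ and suppress associativity and unit constraints. Examples are sets, simplicial sets, modules over a commutative ring and chain complexes. The \emph{linear case} is that of vector spaces over a field $k$. Coalgebras are coassociative and counital, but need not be cocommutative. Comodules are right comodules.

We describe morphisms of $\C$ by formulas in which each variable occurs once. For instance, $b\ot a\mapsto ba$ denotes the composition $[M,N]\ot[L,M]\to[L,N]$. An equation between such formulas is an equation between morphisms, so $\C$ need not be concrete. All Feynman categories are essentially small, and \emph{ordinary} means enriched in sets. Statements of \cite{KL} are numbered as in the arXiv version.

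\section{Feynman categories and comodules}

\subsection{Feynman categories and their ops}
We specify a Feynman category $\GG$ by a set of vertices and its basic morphisms $\GG(\bx;y)$, where $\bx=(x_1,\dots,x_n)$ and $n\ge0$. These form a symmetric colored operad. The objects of the corresponding monoidal category are words in the vertices, and
\begin{equation}\label{heredeq}
\Hom(x_1\odo x_m,\,y_1\odo y_n)=
\coprod_{\alpha:\{1,\dots,m\}\to\{1,\dots,n\}}\ \bigotimes_{j=1}^n\GG\big((x_i)_{\alpha(i)=j};y_j\big).
\end{equation}
Up to equivalence, this gives exactly the ordinary Feynman categories, and maps of colored operads give their morphisms \cite{KW,BKW}.

By a \emph{$\C$--enriched Feynman category} we mean the same data with $\GG(\bx;y)\in\C$. Formula \eqref{heredeq} is then the enriched hereditary condition, cf.\ \cite{KW,Ge}. Of the isomorphism condition we retain only that each object is a product of vertices, since already in the linear case sums of morphisms can be invertible. A \emph{$\GG$--op} is an algebra in $\C$ over the colored operad, or equivalently an enriched strong symmetric monoidal functor to $\C$. The category $\GG\ops$ is cocomplete and has free objects.

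From now on $\FF$ is an ordinary Feynman category. An $\FF$--op $Y$ consists of objects $Y(v)\in\C$ and morphisms $Y(\phi):Y(v_1)\odo Y(v_n)\to Y(w)$ for $\phi\in\FF(\bv;w)$, compatible with identities, compositions and permutations. The vertexwise tensor product makes $\FF\ops$ symmetric monoidal. Its unit is the \emph{trivial op} $\triv$, with $\triv(v)=\unit$.

\subsection{Feynman categories over $\FF$}\label{weightsec}

\begin{df}\label{weightdef}
A \emph{Feynman category over $\FF$} is an enriched Feynman category $\GG$ with the following data.
\begin{enumerate}
\item Each vertex $x$ has an underlying vertex $|x|$ of $\FF$ and a \emph{weight} $S(x)\in\C$. We put $S(\bx)=S(x_1)\odo S(x_n)$.
\item The operad is graded by $\FF$. That is, $\GG(\bx;y)=\coprod_{\phi\in\FF(|\bx|;|y|)}\GG_\phi(\bx;y)$, and its structure is induced by units $\unit\to\GG_{\id}(x;x)$, compositions $\circ_i:\GG_\psi\ot\GG_\phi\to\GG_{\psi\circ_i\phi}$ and permutations $\GG_\phi\to\GG_{\phi\sigma}$ that satisfy the operad axioms.
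\item There are morphisms $S:\GG_\phi(\bx;y)\to[S(y),S(\bx)]$ that respect units and permutations and satisfy $S(h\circ_ig)=(1\ot S(g)\ot1)S(h)$.
\end{enumerate}
A \emph{morphism over $\FF$} consists of a map on vertices and maps on the objects $\GG_\phi(\bx;y)$ that preserve all of this structure. The \emph{fiber} $\GG_w$ is the enriched category of vertices over $w$, with morphisms $\GG_{\id}(x;y)$.
\end{df}

The pullback $p^*:\FF\ops\to\GG\ops$ is defined by
\begin{equation}\label{pulleq}
p^*Y(x)=[S(x),Y(|x|)],\qquad g(b_1,\dots,b_n)=Y(\phi)(b_1\odo b_n)S(g)
\end{equation}
for $g$ in $\GG_\phi(\bx;y)$. Condition (3) gives the op axioms.

This functor has a left adjoint $p_*$, the \emph{pushforward}. Indeed, a morphism $A\to p^*Y$ is a family of maps $\beta_x:A(x)\ot S(x)\to Y(|x|)$ such that
\begin{equation}\label{pusheq}
\beta_y\big(g(a_1,\dots,a_n)\ot s\big)=Y(\phi)\,\beta_{\bx}\big(a_1\odo a_n\ot S(g)s\big),
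\end{equation}
where $\beta_\bx$ is $\bigotimes_i\beta_{x_i}$ preceded by the shuffle. So $p_*A$ is the op generated by the objects $A(x)\ot S(x)$ subject to \eqref{pusheq}. It is a coequalizer of two maps between free ops.

\begin{ex}\label{ordinaryex}
An ordinary morphism $f:\FF'\to\FF$ gives a Feynman category over $\FF$ with $\GG_\phi=\coprod_{f(\phi')=\phi}\unit$ and all weights $\unit$. Then $p^*=f^*$, and so $p_*$ is the usual pushforward $f_*$.

In the linear case, finite dimensional weights also describe an actual monoidal functor. Its target is the linearization of $\FF$ with finite direct sums adjoined, and it is given by $x\mapsto S(x)^\vee\ot|x|$ and $g\mapsto S(g)^\vee\ot\phi$. Formula \eqref{pulleq} is restriction along it.
\end{ex}

\subsection{Comodules}
Let $B$ be a coalgebra in $\C$. The forgetful functor $\Comod(B)\to\C$ creates colimits. Let $\uHom_B(M,N)$ be the equalizer of the two maps $[M,N]\rightrightarrows[M,N\ot B]$ given by the coactions. A morphism $K\to\uHom_B(M,N)$ is the same as a comodule map $K\ot M\to N$. Composition with the counit gives
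\begin{equation}\label{cofreeeq}
\uHom_B(M,K\ot B)\cong[M,K],
\end{equation}
with inverse $b\mapsto(b\ot1)\rho_M$.

For a small full subcategory $\D\subset\Comod(B)$, the \emph{nerve} of a comodule $Z$ is the enriched functor $\uHom_B(-,Z):\D^{op}\to\C$. The nerve functor has a left adjoint, and the counit of the adjunction is the evaluation
\begin{equation}\label{denseeq}
\int^{M\in\D}\uHom_B(M,Z)\ot M\longrightarrow Z .
\end{equation}
As in \cite[Chapter 5]{Ke}, $\D$ is \emph{dense} if \eqref{denseeq} is invertible for all $Z$, or equivalently if the nerve functor is fully faithful. We call $\D$ a \emph{basis} if the nerve functor is an equivalence.

\begin{lem}\label{denselem}
For every sufficiently large set $\W$ of objects of $\C$, the $B$--comodules with underlying object in $\W$ are dense. In the linear case $\W=\{k^n:n\geq0\}$ suffices for all $B$.
\end{lem}

\begin{proof}
The category $\Comod(B)$ is obtained from $\C$ by an inserter and equifiers of accessible functors, so it is accessible \cite[2.72, 2.76]{AR}. Hence there is a set $\D_0$ of comodules such that each comodule is the canonical colimit of the objects of $\D_0$ mapping to it. Choose a generating set $\mathcal K$ of $\C$. We show that $\D$ is dense as soon as it contains $\D_0$ and all $K\ot M$ with $K\in\mathcal K$, $M\in\D_0$.

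Let $\alpha$ be an enriched transformation from the nerve of $Z$ to that of $Z'$. There is a unique comodule map $f:Z\to Z'$ with $\alpha(a)=fa$ for all comodule maps $a:M\to Z$, $M\in\D_0$. The same equation follows for comodule maps $a:L\to Z$ with $L\in\D$, by composing with all maps from $\D_0$ to $L$.

Let $M\in\D_0$ and $K\in\mathcal K$. Each morphism $K\to\uHom_B(M,Z)$ is the canonical morphism $K\to\uHom_B(M,K\ot M)$ followed by composition with a comodule map $K\ot M\to Z$. By enriched naturality, $\alpha_M$ and $f\circ-$ agree on it. Hence $\alpha_M=f\circ-$. Finally, for $L\in\D$ the restrictions $\uHom_B(L,Z')\to\uHom_B(M,Z')$ along the maps $M\to L$, $M\in\D_0$, are jointly monic. So $\alpha_L=f\circ-$ as well.

In the linear case, \eqref{denseeq} is invertible for finite dimensional $Z$ by the Yoneda lemma. Every comodule is the directed union of its finite dimensional subcomodules, and both sides of \eqref{denseeq} take this union to a colimit.
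\end{proof}

\section{Decorating by Hopf ops}

\subsection{Hopf ops and comodule ops}
A \emph{Hopf op} is a coalgebra $\HH$ in $\FF\ops$. Thus each $\HH(v)$ is a coalgebra and each $\HH(\phi)$ is a coalgebra map. For operads this is the notion of a Hopf operad \cite{GJ}.

Let $\phi\in\FF(\bv;w)$ and let $M_i$ be an $\HH(v_i)$--comodule. We write $T_\phi(\bM)$ for $M_1\odo M_n$ with the $\HH(w)$--coaction
\begin{equation}\label{tphieq}
\bigotimes_iM_i\xrightarrow{\ \bigotimes\rho_i\ }\bigotimes_i\big(M_i\ot\HH(v_i)\big)\cong\bigotimes_iM_i\ot\bigotimes_i\HH(v_i)\xrightarrow{1\ot\HH(\phi)}\bigotimes_iM_i\ot\HH(w).
\end{equation}
In each variable, $T_\phi$ is an enriched functor that preserves colimits and tensor products with objects of $\C$. Since $\HH$ is an op, we have
\begin{equation}\label{tcompeq}
T_{\id}(M)=M,\qquad T_{\psi\circ_i\phi}=T_\psi(\dots,T_\phi(\dots),\dots),\qquad T_{\phi\sigma}(\bM\sigma)\cong T_\phi(\bM),
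\end{equation}
where the last map is the symmetry of $\C$.

A \emph{comodule op} is an $\HH$--comodule in $\FF\ops$. This is an op $X$ with an $\HH(v)$--comodule structure on each $X(v)$, such that each $X(\phi)$ is a comodule map $T_\phi(X(v_1),\dots,X(v_n))\to X(w)$. We denote their category by $\coops$. The forgetful functor $U:\coops\to\FF\ops$ is left adjoint to $Y\mapsto Y\ot\HH$. If $\C$ is Cartesian, each op is Hopf in a unique way, and $\coops$ is the category of ops over $\HH$.

\subsection{The Feynman category $\FFdec$}

\begin{df}\label{decdef}
Let $\D=(\D_v)$ be a family of small full subcategories $\D_v\subset\Comod(\HH(v))$. The vertices of $\FFdec^\D$ are the pairs $(v,M)$ with $M\in\D_v$. Such a pair lies over $v$, and its weight is the object underlying $M$. The basic morphisms of degree $\phi$ from $(v_1,M_1),\dots,(v_n,M_n)$ to $(w,N)$ are
\begin{equation}\label{decmoreq}
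\uHom_{\HH(w)}\big(N,T_\phi(\bM)\big),
\end{equation}
and $S$ is the inclusion into $[N,M_1\odo M_n]$. Composition is $h\circ_ig=(1\ot g\ot1)h$, and permutations act by the symmetry of $\C$.

If $\D_v$ consists of all comodules with underlying object in a fixed set $\W$, we write $\FFdec$. In the linear case we take $\W=\{k^n:n\ge0\}$.
\end{df}

\begin{thm}\label{existthm}
$\FFdec^\D$ is a $\C$--enriched Feynman category over $\FF$. For $\C=\Set$ and $\W=\{pt\}$ it is the decorated Feynman category of \cite{KL}.
\end{thm}

\begin{proof}
The map $g\mapsto1\ot g\ot1$ is the action of the enriched functor $T_\psi$ in its $i$--th variable. By \eqref{tcompeq}, the composite $h\circ_ig$ therefore lies in the object \eqref{decmoreq} of degree $\psi\circ_i\phi$. The other two parts of \eqref{tcompeq} provide the units and permutations. These operations are restrictions of those of the coendomorphism operad $[N,M_1\odo M_n]$. The maps $S$ are monic, so the operad axioms are inherited. Condition (3) of Definition \ref{weightdef} holds by construction.

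In $\Set$, a comodule structure on $pt$ is an element of $\HH(v)$. For elements $a_1,\dots,a_n$ and $b$, the set \eqref{decmoreq} is a point if $\HH(\phi)(a_1,\dots,a_n)=b$, and is empty otherwise. These are the vertices and basic morphisms of \cite[\S2.1]{KL}.
\end{proof}

We write $\forget^*$ and $\forget_*$ for the functors $p^*$ and $p_*$ of $\FFdec^\D$. We call $\D$ dense, or a basis, if every $\D_v$ is. By Lemma \ref{denselem}, one set $\W$ gives dense families for any prescribed set of Hopf ops.

\begin{ex}\label{setex}
In $\Set$ the points form a basis, because a set over $\HH(v)$ is a family of sets indexed by $\HH(v)$. Similarly, if $E$ is a set valued op, then its linearization $k[E]$ is a Hopf op. Its comodules are the $E(v)$--graded vector spaces, and the comodule structures on $k$ form a basis $\D$. The category $\FF^\D_{dec\,k[E]}$ is the linearization of $\FF_{decE}$. The decoration by decomposed elements of \cite[\S2.2.1]{KL} is the case in which $E(v)$ is the set of elements of $\O(v)$.
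\end{ex}

\subsection{The ops of $\FFdec$}
A comodule op $X$ gives an op $\nu X$ of $\FFdec^\D$ by
\begin{equation}\label{nerveeq}
\nu X(v,M)=\uHom_{\HH(v)}(M,X(v)),\qquad g(a_1,\dots,a_n)=X(\phi)(a_1\odo a_n)\,g .
\end{equation}
The right side is a composite of comodule maps, so $\nu X$ is a sub--op of $\forget^*UX$.

\begin{thm}\label{nervethm}
If $\D$ is dense, then $\nu:\coops\to\FFdec^\D\ops$ is fully faithful. Its essential image consists of the ops whose restriction to each fiber $\D_v^{op}$ is isomorphic to the nerve of a comodule. In particular, $\nu$ is an equivalence if $\D$ is a basis.
\end{thm}

\begin{proof}
We use the following cancellation rule. Let $Z$ be an $\HH(v)$--comodule and let $K\in\C$. By \eqref{denseeq}, and because $K\ot-$ preserves colimits, the evaluations
\[
K\ot\uHom_{\HH(v)}(M,Z)\ot M\to K\ot Z,\qquad M\in\D_v,
\]
are jointly epic. So a variable ranging over all $\uHom_{\HH(v)}(M,Z)$ may be cancelled from the right of an equation, even in the presence of other variables.

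\textbf{Full faithfulness}: Let $\alpha:\nu X\to\nu X'$ be a morphism of ops. On the fiber over $v$ it is an enriched transformation of nerves, so it is composition with a unique comodule map $f_v:X(v)\to X'(v)$. Compatibility with the operations of degree $\phi$ says that
\[
f_wX(\phi)(a_1\odo a_n)g=X'(\phi)(f_{v_1}a_1\odo f_{v_n}a_n)g .
\]
Cancel $g$, taking $Z=T_\phi(\bM)$, and then cancel the $a_i$ one at a time. This gives $f_wX(\phi)=X'(\phi)(f_{v_1}\odo f_{v_n})$. Hence $f$ is a morphism of comodule ops, and $\alpha=\nu f$.

\textbf{Essential image}: Let $A$ be an op whose restriction to the fiber over $v$ is identified with the nerve of a comodule $X(v)$. Fix $\phi$ and put $K_\bM=\bigotimes_i\uHom_{\HH(v_i)}(M_i,X(v_i))$. The operations of $A$ of degree $\phi$ are adjoint to comodule maps
\[
K_\bM\ot\uHom_{\HH(w)}(N,T_\phi(\bM))\ot N\longrightarrow X(w).
\]
These are extranatural in $N$ and in each $M_i$, because the operations are compatible with composition by morphisms of degree $\id$. By \eqref{denseeq}, the coend of the source over $N$ is $K_\bM\ot T_\phi(\bM)$. Since $T_\phi$ preserves colimits and tensors, the further coend over the $M_i$ is $T_\phi(X(v_1),\dots,X(v_n))$. We obtain a comodule map $X(\phi)$ from this object to $X(w)$, and the operations of $A$ are given by \eqref{nerveeq}.

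It remains to see that $X$ is an op. Write $a$ for the tensor product of all the arguments. The composition axiom for $A$ reads
\[
X(\psi\circ_i\phi)\,a\,(1\ot g\ot1)h=X(\psi)(1\ot X(\phi)\ot1)\,a\,(1\ot g\ot1)h .
\]
Cancelling $h$, then $g$, then the factors of $a$ gives the composition axiom for $X$. Equivariance follows in the same way, by cancelling $g$ and $a$ from $(g\sigma)(a\sigma)=g(a)$. In degree $\id$ we have $X(\id)ag=ag$, so $X(\id)=\id$. Thus $A\cong\nu X$. Conversely, each $\nu X$ restricts to nerves by definition.
\end{proof}

\section{Functoriality Theorem}

Fix $\W$. A map of Hopf ops $\sigma:\HH\to\HH'$ turns a comodule $(M,\rho)$ into $\sigma M=(M,(1\ot\sigma)\rho)$. Since $\sigma T_\phi(\bM)=T_\phi(\sigma\bM)$, this defines a morphism $\sigma_{dec}:\FFdec\to\FF_{dec\HH'}$ over $\FF$.

\begin{thm}\label{functhm}
Let $f:\FF\to\FF'$ be a morphism of ordinary Feynman categories. Then $f_*\HH$ is a Hopf op, and there is a morphism $f^\HH:\FFdec\to\FF'_{dec\,f_*\HH}$ that preserves weights and acts by $f$ on underlying vertices and degrees. The squares
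\[
\xymatrix{\FFdec\ar[r]^{\sigma_{dec}}\ar[d]_{f^\HH}&\FF_{dec\HH'}\ar[d]^{f^{\HH'}}\\
\FF'_{dec\,f_*\HH}\ar[r]^{(f_*\sigma)_{dec}}&\FF'_{dec\,f_*\HH'}}
\qquad
\xymatrix{\FFdec\ops\ar[r]^-{f^\HH_*}\ar[d]_{\forget_*}&\FF'_{dec\,f_*\HH}\ops\ar[d]^{\forget'_*}\\
\FF\ops\ar[r]^{f_*}&\FF'\ops}
\]
commute, the second up to natural isomorphism.
\end{thm}

\begin{proof}
The functor $f^*$ preserves tensor products and the trivial op. Let $\eta:\HH\to f^*f_*\HH$ be the unit. Define the comultiplication and counit of $f_*\HH$ as the adjoints of $(\eta\ot\eta)\Delta$ and $\eps$. A map out of $f_*\HH$ is determined by its composite with $\eta$. So the coalgebra axioms follow from those of $\HH$, and $\eta$ and $f_*\sigma$ are maps of Hopf ops.

Put $f^\HH(v,M)=(f(v),\eta M)$. As $\eta$ is a map of ops, $\eta T_\phi(\bM)=T_{f(\phi)}(\eta\bM)$. Hence $\uHom(N,T_\phi(\bM))$ is contained in $\uHom(\eta N,T_{f(\phi)}(\eta\bM))$, both being subobjects of $[N,\bigotimes_iM_i]$. These inclusions respect the operations, and they define $f^\HH$ on morphisms.

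The first square commutes by naturality of $\eta$. By \eqref{pulleq}, both $(f^\HH)^*\forget'^*Y$ and $\forget^*f^*Y$ are the op $(v,M)\mapsto[M,Y(f(v))]$. Passing to left adjoints gives the second square.
\end{proof}

\section{Decorations and Trivial ops}

\subsection{Recovering the decoration}

\begin{thm}\label{recoverthm}
Let $\D$ be dense. There are natural isomorphisms
\[
\forget_*\nu X\cong UX,\qquad \forget_*\forget^*Y\cong Y\ot\HH
\]
for $X\in\coops$ and $Y\in\FF\ops$. In particular $\forget_*\forget^*\triv\cong\HH$. Under this isomorphism, a map $h:\HH\to Y$ is adjoint to
\begin{equation}\label{uniteq}
\forget^*\triv\to\forget^*Y,\qquad \lambda\mapsto(\lambda\ot h)\rho_M\quad\text{at }(v,M).
\end{equation}
If $\C$ is Cartesian, then $\forget^*\triv$ is the terminal op.
\end{thm}

\begin{proof}
The counit of $\HH$ is a map of ops, so \eqref{cofreeeq} is an isomorphism of ops $\nu(Y\ot\HH)\cong\forget^*Y$. By Theorem \ref{nervethm},
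\[
\Hom(\nu X,\forget^*Y)\cong\Hom(\nu X,\nu(Y\ot\HH))\cong\Hom_{\coops}(X,Y\ot\HH)\cong\Hom(UX,Y).
\]
Hence $\forget_*\nu X\cong UX$. Taking $X=Y\ot\HH$ gives the second isomorphism.

The displayed bijection sends $h:UX\to Y$ to $a\mapsto ha$. For $X=\HH$ we compose it with the inverse of \eqref{cofreeeq} and get \eqref{uniteq}. Finally, $[M,\unit]$ is terminal when $\unit$ is.
\end{proof}

The next statement generalizes \cite[Proposition 4.6]{KL} on minimal extensions. No hypothesis on $f$ is needed, as was known for sets \cite{BK1}.

\begin{cor}
Suppose that $\W$ gives dense families for $\HH$ and $f_*\HH$. Then $\forget'_*$ inverts the canonical map $f^\HH_*\forget^*\triv\to\forget'^*\triv$. If $\W$ gives a basis for $f_*\HH$, the map itself is invertible.
\end{cor}

\begin{proof}
Applying $\Hom(-,\forget'^*Y)$ to this map gives restriction along $f^\HH$. By \eqref{uniteq}, this is the map $\Hom(f_*\HH,Y)\to\Hom(\HH,f^*Y)$ that sends $h$ to $f^*(h)\eta$, which is bijective. For a basis, Theorems \ref{nervethm} and \ref{recoverthm} identify $\forget'_*$ with $U$, and $U$ reflects isomorphisms.
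\end{proof}

\subsection{The converse}
For any Feynman category $\GG$ over $\FF$, put $\Gamma(\GG)=p_*p^*\triv$.

\begin{thm}\label{universalthm}
Let $\W$ consist of dualizable objects, and let $\GG$ be a Feynman category over $\FF$ with weights in $\W$. Then $\Gamma(\GG)$ has a canonical Hopf structure, and there is an adjunction
\begin{equation}\label{adjeq}
\Hom_{\text{over }\FF}(\GG,\FFdec)\cong\Hom_{\text{Hopf}}(\Gamma(\GG),\HH).
\end{equation}
Its counit $\Gamma(\FFdec)\to\HH$ is invertible whenever $\W$ gives a dense family for $\HH$. In the linear case, $\HH\mapsto\FFdec$ is therefore fully faithful.
\end{thm}

\begin{proof}
Let $Y$ be any op, and let $\rho_x:S(x)\to S(x)\ot Y(|x|)$ be a family of morphisms. Formula \eqref{tphieq}, with $Y$ in place of $\HH$, defines $\rho_{\phi,\bx}:S(\bx)\to S(\bx)\ot Y(w)$. Call $\rho$ a \emph{$Y$--labelling} if
\begin{equation}\label{labeleq}
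(S(g)\ot1)\rho_y=\rho_{\phi,\bx}\,S(g)\qquad\text{for $g$ in }\GG_\phi(\bx;y).
\end{equation}

\textbf{The universal labelling}: By duality, $\rho_x$ is equivalent to the map $S(x)^\vee\to[S(x),Y(|x|)]$ given by $\lambda\mapsto(\lambda\ot1)\rho_x$. By \eqref{pulleq}, these maps form a morphism $p^*\triv\to p^*Y$ exactly when \eqref{labeleq} holds after composition with $\lambda_1\odo\lambda_n\ot1$. As $\bigotimes_iS(x_i)^\vee$ is dual to $S(\bx)$, this is equivalent to \eqref{labeleq} itself. So $\Gamma=\Gamma(\GG)$ represents labellings. In other words, there is a $\Gamma$--labelling $\rho$ such that each $Y$--labelling equals $\rho^h=(1\ot h)\rho$ for a unique map of ops $h:\Gamma\to Y$.

\textbf{The Hopf structure}: Let $\alpha$ be a $Y$--labelling and $\beta$ a $Z$--labelling. Put $(\alpha\cdot\beta)_x=(\alpha_x\ot1)\beta_x$. Naturality of the symmetry gives $(\alpha\cdot\beta)_{\phi,\bx}=(\alpha_{\phi,\bx}\ot1)\beta_{\phi,\bx}$. Applying \eqref{labeleq} twice shows that $\alpha\cdot\beta$ is a $(Y\ot Z)$--labelling. This product is associative, and its unit is the $\triv$--labelling by identities.

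Define $\Delta:\Gamma\to\Gamma\ot\Gamma$ and $\eps:\Gamma\to\triv$ by $\rho^\Delta=\rho\cdot\rho$ and $\rho^\eps=\id$. Both $(\Delta\ot1)\Delta$ and $(1\ot\Delta)\Delta$ classify $\rho\cdot\rho\cdot\rho$. Both $(\eps\ot1)\Delta$ and $(1\ot\eps)\Delta$ classify $\rho$. So $\Gamma$ is a Hopf op.

\textbf{The adjunction}: Let $h:\Gamma\to\HH$ be a map of ops. The maps $\Delta_\HH h$ and $(h\ot h)\Delta$ classify $(1\ot\Delta_\HH)\rho^h$ and $\rho^h\cdot\rho^h$. The maps $\eps_\HH h$ and $\eps$ classify $(1\ot\eps_\HH)\rho^h$ and $\id$. Hence $h$ is a map of Hopf ops if and only if each $\rho^h_x$ is a comodule structure.

On the other hand, a morphism $\GG\to\FFdec$ over $\FF$ is a choice of comodule structures on the $S(x)$ for which the maps $S$ factor through \eqref{decmoreq}. That condition is \eqref{labeleq}. This proves \eqref{adjeq}. The bijection is natural in $\HH$, so $\Gamma$ extends uniquely to a left adjoint.

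For $\GG=\FFdec$, the counit classifies the labelling by the given comodule structures. In the dense case this labelling is universal by \eqref{uniteq}, so the counit is invertible.
\end{proof}

\begin{cor}\label{sharpcor}
Let $\O$ be an $\FF$--op in vector spaces.
\begin{enumerate}
\item There is a Feynman category over $\FF$ with finite dimensional weights and $p_*p^*\triv\cong\O$ if and only if $\O$ admits a Hopf structure.
\item There is one with all weights $k$ if and only if $\O\cong k[E]$ for a set valued op $E$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) combines Lemma \ref{denselem} with Theorems \ref{recoverthm} and \ref{universalthm}. If $\O=k[E]$, apply Theorem \ref{recoverthm} to the basis of Example \ref{setex}.

Conversely, let all weights be $k$. Then $\rho_x(1)=1\ot t_x$ with $t_x$ group--like, and the $t_x$ generate $\Gamma(\GG)$ by the construction of $p_*$. The operations are coalgebra maps, so the group--like elements form a set valued op $E$. Its span is a sub--op that contains the generators, and hence is all of $\Gamma(\GG)$. Distinct group--like elements are linearly independent, so $\Gamma(\GG)=k[E]$.
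\end{proof}

\section{Linear coverings and Semiperfect decorations}

In this section $\C$ is the category of vector spaces over $k$.

\subsection{Coverings}
We consider Feynman categories over $\FF$ with finite dimensional weights. After choosing bases, the weights lie in $\W=\{k^n\}$. A morphism over $\FF$ is an \emph{equivalence} if it is bijective on each $\GG_\phi(\bx;y)$ and essentially surjective on each fiber. It is \emph{connected} if it induces an isomorphism on $\Gamma$.

\begin{df}
A \emph{lift} of $\phi\in\FF(|\bx|;w)$ at $\bx$ is an element $g\in\GG_\phi(\bx;y)$, for some $y$ over $w$, such that $S(g)$ is invertible and
\[
-\circ g:\GG_{\id}(y;z)\to\GG_\phi(\bx;z)
\]
is bijective for all $z$ over $w$. We call $\GG$ a \emph{linear covering} if all lifts exist, each fiber $\GG_w$ is abelian, and $S$ is exact and faithful on $\GG_w^{op}$.
\end{df}

\begin{thm}\label{coverthm}
Let $u:\GG\to\FF_{dec\,\Gamma(\GG)}$ be the unit of \eqref{adjeq}.
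\begin{enumerate}
\item Each $\FFdec$ is a linear covering, and $\GG$ is a linear covering if and only if $u$ is an equivalence. Thus linear coverings of $\FF$ are classified by Hopf ops.
\item The morphism $u$ is connected. If $c:\GG\to\GG'$ is any connected morphism to a linear covering, there is an equivalence $e:\GG'\to\FF_{dec\,\Gamma(\GG)}$ with $ec=u$.
\end{enumerate}
\end{thm}

We need the recognition theorem for coalgebras \cite[\S7]{JS}, \cite[Theorem 1.10.1]{EGNO}. Let $\mathcal A$ be a small $k$--linear abelian category and $\omega$ an exact faithful linear functor from $\mathcal A$ to finite dimensional vector spaces. The theorem says that the canonical coactions give an equivalence between $\mathcal A$ and the finite dimensional comodules over the coalgebra $\int^a\omega(a)^\vee\ot\omega(a)$.

\begin{proof}
The fibers of $\FFdec$ are equivalent to opposites of categories of finite dimensional comodules. Any isomorphism $N\to T_\phi(\bM)$ is a lift. So $\FFdec$ is a linear covering, and so is any $\GG$ that has an equivalence to it.

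Now let $\GG$ be a linear covering. We first show that $\Gamma(\GG)$ can be computed one fiber at a time. Let $B(w)=\int^{x\in\GG_w}S(x)^\vee\ot S(x)$. It is spanned by bilinear symbols $[\lambda,s]_x$, with the relations
\[
[\lambda,S(j)s']_x=[\lambda S(j),s']_{x'}\qquad\text{for } j\in\GG_{\id}(x;x').
\]
For $\phi\in\FF(|\bx|;w)$ choose a lift $g\in\GG_\phi(\bx;y)$ and define
\[
b_{\phi,\bx}:S(\bx)^\vee\ot S(\bx)\to B(w),\qquad b_{\phi,\bx}(\lambda,s)=[\lambda S(g),S(g)^{-1}s]_y .
\]
Any $h\in\GG_\phi(\bx;z)$ has the form $j\circ g$ with $j$ in the fiber, and then $S(h)=S(g)S(j)$. It follows that
\begin{equation}\label{keyeq}
b_{\phi,\bx}(\lambda,S(h)t)=[\lambda S(g),S(j)t]_y=[\lambda S(h),t]_z\qquad\text{for all }t\in S(z).
\end{equation}
In particular, $b_{\phi,\bx}$ can be computed from any $h$ of degree $\phi$ for which $S(h)$ is invertible.

Let $j\in\GG_{\id}(x_i;x_i')$, let $\bx'$ be $\bx$ with $x_i$ replaced by $x_i'$, and put $J=1\ot S(j)\ot1$. Choose a lift $g'$ of $\phi$ at $\bx'$. Applying \eqref{keyeq} to $h=g'\circ_ij$ and $t=S(g')^{-1}s'$ gives
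\[
b_{\phi,\bx}(\lambda,Js')=b_{\phi,\bx'}(\lambda J,s').
\]
So the $b_{\phi,\bx}$ descend to a map $B(\phi):\bigotimes_iB(v_i)\to B(w)$. The elements $h$ with $S(h)$ invertible include the identities and are closed under compositions and permutations. Computing with such elements, the rule $S(h\circ_ig)=(1\ot S(g)\ot1)S(h)$ gives $B(\psi\circ_i\phi)=B(\psi)(1\ot B(\phi)\ot1)$. The unit and equivariance axioms follow in the same way. Hence $B$ is an op.

Equation \eqref{keyeq} is the relation \eqref{pusheq} for $A=p^*\triv$ and $\beta_x(\lambda\ot s)=[\lambda,s]_x$. Conversely, suppose that maps $\beta_x$ with values in an op $Y$ satisfy \eqref{pusheq}. The relations of degree $\id$ show that they factor uniquely through maps $B(w)\to Y(w)$. The relations for lifts show that these form a map of ops. Hence $B=\Gamma(\GG)$.

The universal labelling is the canonical coaction of the coend. Its matrix coefficients span $B(w)$, so the two coalgebra structures on $B(w)$ agree. By the recognition theorem, $u$ is an equivalence on each fiber. If $g$ is a lift, then $u(g)$ is a comodule isomorphism, and hence a lift. Composition with $g$ and $u(g)$ identifies the action of $u$ on $\GG_\phi(\bx;z)$ with its action on $\GG_{\id}(y;z)$, which is bijective. This proves (1).

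The counit of \eqref{adjeq} is invertible, so $\Gamma(u)$ is invertible by the triangle identity. Let $u'$ be the unit for $\GG'$. Then $u'c=\Gamma(c)_{dec}\,u$ by naturality. Here $\Gamma(c)_{dec}$ is invertible, and $u'$ is an equivalence by (1). Take $e=\Gamma(c)_{dec}^{-1}\,u'$.
\end{proof}

\begin{rmk}
Let $\GG$ come from an ordinary morphism $f$ as in Example \ref{ordinaryex}. Then $\Gamma(\GG)=k[E]$, where $E$ is the pushforward along $f$ of the terminal set valued op. The morphism $u$ lands in the vertices of weight $k$. By Example \ref{setex}, it is the linearization of the connected factor $\FF'\to\FF_{decE}$ of \cite{BK1}.
\end{rmk}

\subsection{Semiperfect decorations}
In $\Set$, comodule ops are always the ops of a Feynman category. Over a field, Theorem \ref{nervethm} gives in general only a full embedding. Call a coalgebra \emph{semiperfect} if each finite dimensional comodule is a quotient of a finite dimensional projective comodule. These are the right semiperfect coalgebras of \cite{Lin}. Finite dimensional and cosemisimple coalgebras are examples.

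\begin{thm}\label{semithm}
For a Hopf op $\HH$ in vector spaces, the following are equivalent.
\begin{enumerate}
\item Each coalgebra $\HH(v)$ is semiperfect.
\item The functor $\nu:\coops\to\FFdec^\D\ops$ is an equivalence, where $\D_v$ is a skeleton of the finite dimensional projective comodules.
\item The category $\coops$ is equivalent to $\GG\ops$ for some linear Feynman category $\GG$.
\item Each comodule op is a quotient of one that is projective with respect to vertexwise surjections.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). The objects $P\in\D_v$ generate $\Comod(\HH(v))$, and $\Hom(P,-)$ is exact and preserves direct sums. Freyd's theorem \cite{Fr} says that a cocomplete abelian category with such a set of generators is equivalent, through the nerve, to the category of modules over them. So $\D$ is a basis, and Theorem \ref{nervethm} applies.

(2)$\Rightarrow$(3) is immediate.

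(3)$\Rightarrow$(4). In both $\coops$ and $\GG\ops$, images and kernel pairs are formed vertexwise, and a vertexwise surjection is the coequalizer of its kernel pair. So in both categories the vertexwise surjections are exactly the regular epimorphisms, and any equivalence preserves them. A $\GG$--op is a quotient of the free op on its underlying vector spaces, which is projective.

(4)$\Rightarrow$(1). Fix a vertex $v$. For an $\HH(v)$--comodule $M$, the free op on $M$ is a comodule op by \eqref{tcompeq}:
\[
L(M)(w)=\bigoplus_{n\ge0}\Big(\bigoplus_{\phi\in\FF(v,\dots,v;w)}T_\phi(M,\dots,M)\Big)_{\mathbb S_n}.
\]
The functor $L$ preserves surjections. Projection to the summand with $n=1$ and $\phi=\id$ is a natural surjective comodule map $L(M)(v)\to M$.

Let $Z$ be a finite dimensional comodule, and choose a surjection $R\to L(Z)$ with $R$ projective. Let $r$ be the composite $R(v)\to L(Z)(v)\to Z$. If $N\to Z$ is a surjection of comodules, then $R\to L(Z)$ lifts to $L(N)$, and so $r$ factors through $N\to Z$. Restrict $r$ to a finite dimensional subcomodule that maps onto $Z$. This gives a surjection $q:P\to Z$, with $P$ finite dimensional, that factors through every surjection onto $Z$. Among all such pairs $(P,q)$, choose one with $\dim P$ minimal.

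We claim that $P$ is projective. Let $s:N\to P$ be surjective. Then $q=qst$ for some $t:P\to N$. The endomorphism $e=st$ satisfies $qe=q$, so $(e(P),q|_{e(P)})$ is again such a pair. By minimality $e$ is bijective, and $te^{-1}$ is a section of $s$. Thus every surjection onto $P$ splits, and $P$ is projective.
\end{proof}

\section{Examples}
In this section $k$ has characteristic zero. Table \ref{table1} summarizes the decorations.

\subsection{Simplicial decorations}
Let $\O$ be any op in simplicial sets. In the proof of Lemma \ref{denselem} we can take the standard simplices for $\mathcal K$, and the simplices of $\O(v)$ for $\D_0$. So the products $\Delta^m\times\Delta^n$ are a sufficient set of weights. By Theorem \ref{recoverthm}, the pushforward of the terminal op is $\O$ with its full simplicial structure. Decorating by points returns only its $0$--simplices.

\subsection{Finite decorations and homology}\label{finitesec}
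Suppose that each $\HH(v)$ is dualizable. Its comodules are then the modules over the algebra $A(v)=\HH(v)^\vee$, and the single module $A(v)$ is a basis. The resulting Feynman category has the vertices of $\FF$ and the basic morphisms
\begin{equation}\label{finiteeq}
\coprod_{\phi\in\FF(\bv;w)}A(v_1)\odo A(v_n).
\end{equation}
This is a relative of the smash products of \cite{CM} and the semidirect products of \cite{SW}. By Theorem \ref{nervethm}, its ops are the $\FF$--ops $X$ with an $A(v)$--action on each $X(v)$ such that
\[
a\cdot X(\phi)(x_1\odo x_n)=X(\phi)\big(\HH(\phi)^\vee(a)\cdot(x_1\odo x_n)\big).
\]
In graded vector spaces, this applies to the homology of any topological op whose spaces have finite dimensional total homology. For the Deligne--Mumford spaces, the morphisms are graphs with a class in $H^*(\overline M_{g,n})$ at each vertex.

\subsection{From non--Sigma operads to the Poisson decoration}\label{poissonsec}
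Let $\FF$ be the Feynman category for operads without nullary operations. For $t\in k$ and a nonempty finite set $I$, let $A_t(I)$ be the commutative algebra with generators $x_{ij}$, for $i\ne j$ in $I$, and relations
\[
x_{ij}=-x_{ji},\qquad x_{ij}^2=t,\qquad x_{ij}x_{jl}+x_{jl}x_{li}+x_{li}x_{ij}=-t .
\]
It is finite dimensional. This family is due to Varchenko and Gelfand \cite{VG}; compare the Livernet--Loday deformation in \cite{MR}.

For a rooted tree with leaves $I$, send $x_{ij}$ to the generator $x_{ab}$ at the vertex where the paths from $i$ and $j$ to the root meet. Here $a$ and $b$ are the flags through which the paths arrive. This respects the relations. The only case to check is the third relation when two of the paths, say those from $i$ and $j$, meet first. Its left side then becomes $x'(x_{ab}+x_{ba})+x_{ab}x_{ba}=-t$, where $x'$ is the image of $x_{ij}$ and $x_{ab}$ is that of $x_{jl}$. These algebra maps are compatible with substitution of trees, so the duals $\HH_t=A_t^\vee$ form a Hopf operad.

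For $t=1$, the first two relations describe the functions on the set of tournaments on $I$, and the third removes the tournaments with a $3$--cycle. So $\HH_1=k[Ass]$, and the ops of \eqref{finiteeq} are equivalent to non--Sigma operads. For $t=0$, $A_0(I)$ is the cohomology ring of the configuration space of $\mathbb R^3$, and $\HH_0$ is the Poisson operad $Pois$ \cite{Co}. Thus non--Sigma operads degenerate to operads with square zero operators that satisfy the Arnold relations.

\begin{prop}
The operad $Pois$ is not the linearization of a set valued operad. It therefore satisfies \eqref{recovereq} with finite dimensional weights, but not with weights of dimension one.
\end{prop}

\begin{proof}
Suppose that $Pois=k[E]$. Since $Pois(2)$ is the sum of the trivial and the sign representation, $E(2)$ is the orbit of an operation $m(x,y)=\alpha xy+\beta\{x,y\}$ with $\alpha\beta\neq0$. Rescaling the two generators is an automorphism, so we may take $\alpha=\beta=1$. Then
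\begin{align*}
m(m(x,y),z)&=xyz+\big(z\{x,y\}+x\{y,z\}+y\{x,z\}\big)+\{\{x,y\},z\},\\
m(x,m(y,z))&=xyz+\big(z\{x,y\}+x\{y,z\}+y\{x,z\}\big)+\{x,\{y,z\}\}.
\end{align*}
The middle term determines the order of the variables, and the last terms differ. Permuting the variables gives twelve distinct elements of $E(3)$, whereas $\dim Pois(3)=6$. The second assertion is Corollary \ref{sharpcor}.
\end{proof}

\subsection{A decoration that is not semiperfect}
Let $\FF$ be the Feynman category for unital commutative algebras, and let $\HH=k[z]$ with $z$ primitive. A comodule is a vector space with a locally nilpotent endomorphism, and a comodule op is a commutative algebra with a locally nilpotent derivation. Each Jordan block is a non--split quotient of a larger one, so no nonzero finite dimensional comodule is projective. By Theorem \ref{semithm}, these algebras are not the ops of any linear Feynman category. Theorems \ref{recoverthm} and \ref{coverthm} still apply.

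This $\HH$ is the pushforward of the two dimensional Hopf op $k\oplus kz$ from the Feynman category for pointed objects. So semiperfect decorations are not closed under pushforward, and Theorem \ref{functhm} needs the general construction.

\subsection{The Lie operad}
Let $\CCyclic$ be the Feynman category for non--unital cyclic operads. Let $CycLie$ be the cyclic Lie operad, supported on corollas with at least three flags. The category obtained in \cite{KL} by labelling vertices with its elements exists, but does not satisfy \eqref{recovereq}. No other construction does either.

\begin{prop}\label{lieprop}
There is no linear Feynman category $\GG$ with a functor $R:\CCyclic\ops\to\GG\ops$ and a left adjoint $L$ such that $LR(\triv)\cong CycLie$.
\end{prop}

\begin{proof}
Since $\CCyclic$ has no basic morphisms with empty source, the zero op is both initial and terminal in $\CCyclic\ops$. The op $CycLie$ is generated by one antisymmetric element, so every map $CycLie\to\triv$ is zero.

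Suppose that $LR\triv\cong CycLie$. Then the counit $LR\triv\to\triv$ factors through $0$. By the triangle identity, $R\triv$ is a retract of the terminal object $R(0)$, so $R\triv$ is the zero $\GG$--op. The map from the initial $\GG$--op to $R\triv$ is therefore an epimorphism. As $L$ preserves initial objects and epimorphisms, $0\to LR\triv$ is an epimorphism. Hence the identity of $LR\triv$ equals its zero endomorphism, which is a contradiction.
\end{proof}

\section*{Tables}
\begin{table}[h]
\small
\begin{tabular}{llll}
$\FF$ for&decoration $\HH$&labels $\D_v$&comodule ops\\
\hline
any type&set valued $\O$&elements&ops over $\O$\\
any type&simplicial $\O$&maps from $\Delta^m\times\Delta^n$&ops over $\O$\\
operads&$k[Ass]$&linear orders&non--Sigma operads\\
operads&$Pois$&$A_0(I)$&operads with an $A_0$--action\\
modular operads&$H_*(\overline M_{g,n})$&$H^*(\overline M_{g,n})$&ops with an $H^*(\overline M_{g,n})$--action\\
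comm.\ algebras&$k[z]$&nilpotent matrices&locally nilpotent derivations\\[2mm]
\end{tabular}
\caption{\label{table1}Decorations, dense families of labels, and comodule ops}
\end{table}

\end{document}
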